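\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\map}{map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Splitting the $BP\langle 2\rangle$-cooperations algebra]{Splitting the $BP\langle 2\rangle$-cooperations algebra using $p$-typical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tatum's splitting expresses $\BP2\wedge\BP2$ in terms of Brown-Gitler spectra, extending the height one splittings of Mahowald and Kane. We give a short proof of it at all primes. The main step is a direct construction of an isomorphism of $\BP2_*$-modules, obtained by solving an equation for a curve in a formal group after adjoining roots.
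\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof that $\BP2\wedge\BP2$ is a wedge of finite $\BP2$-modules built from Brown-Gitler spectra (Theorem \ref{thm:main}). Section \ref{sec:motivation} describes the problem and the earlier work on it, and Section \ref{sec:summary} explains how the proof goes.

\subsection{Motivation}\label{sec:motivation}

\subsubsection{Cooperations and Brown-Gitler spectra}
Let $p$ be a prime and put $q=2(p-1)$. To compute with the Adams spectral sequence based on a ring spectrum $R$, one first has to understand $R\wedge R$. For $R=bo$ and $R=\BP1$, Mahowald \cite{Mahowald} and Kane \cite{Kane} decomposed $R\wedge R$ into pieces of the form $R\wedge X$, with $X$ a suspension of an integral Brown-Gitler spectrum.

At height two, the corresponding finite spectra are the spectra $l_k$ of Goerss, Jones and Mahowald \cite{GJM}. The homology of $l_k$ is the subcomodule $B_1(k)\subset H_*\BP1$ spanned by monomials of weight at most $k$ (see Section \ref{sec:homology}).

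\subsubsection{Splittings at height two}
Culver \cite{Culver2,CulverOdd} determined the structure of the Adams spectral sequence for $\BP2\wedge\BP2$, and split off a wedge of Eilenberg-Mac Lane spectra whose complement has even homotopy groups. The following splitting is due to Tatum \cite{Tatum}.

\begin{intromain}
Let $p$ be any prime. After $p$-completion there is an equivalence
\[
\BP2\wedge\BP2\simeq\bigvee_{k\ge0}\Sigma^{qk}\,\BP2\wedge l_k .
\]
This holds for every form of $\BP2$ and every choice of spectra $l_k$ with $H_*l_k\cong B_1(k)$. If the form is an $A_\infty$ ring spectrum, the equivalence can be chosen to be one of left $\BP2$-modules.
\end{intromain}

Tatum studies the obstructions to realizing a splitting of homology in a relative Adams spectral sequence. Her argument relates them to a universal coefficient spectral sequence by way of Koszul duality and a hypercohomology spectral sequence. It uses the classification of invertible modules over exterior algebras to analyze hidden extensions, and then compares $\Ext$ over $\BP2_*$ with $\Ext$ over its associated graded ring. None of these comparisons is needed here, because we construct an isomorphism of $\BP2_*$-modules directly.

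\subsection{Summary of the paper}\label{sec:summary}

Write $R=\BP2$, and let $L(X)$ be the quotient of $R_*X$ by its $p$-power torsion. Section \ref{sec:background} fixes notation. In Section \ref{sec:torsion} we split the torsion off $R\wedge R$ and $R\wedge l_k$. What is left has even homotopy of projective dimension at most two, so it is determined by its homotopy module. The problem is therefore to prove that
\begin{equation}\label{eq:goal}
L(R)\cong\bigoplus_{k\ge0}\Sigma^{qk}L(l_k)
\end{equation}
as $R_*$-modules. The associated graded modules agree, but that alone does not give \eqref{eq:goal}.

Section \ref{sec:curves} contains the main construction. Let $F$ be the formal group law of $R$. We consider the ring $T$ that classifies $p$-typical curves $\beta$ satisfying
\[
[p]_F(\beta(x))=r_0x+_Fr_1x^p
\]
for some $r_0,r_1$. Rescaling $x$ preserves this condition, so $T$ is a direct sum of weight spaces $T(k)$. The rings $L(\BP1)$ and $L(\BP2)$ each carry a tautological curve that gives an approximate solution of this equation. We correct it to a solution over a finite free extension, and then project back linearly. In Section \ref{sec:splitting}, Nakayama's lemma shows that the resulting maps identify both sides of \eqref{eq:goal} with $\bigoplus_k\Sigma^{qk}T(k)$ modulo torsion.

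Several ingredients come from earlier work. The length grading and the splitting in Section \ref{sec:torsion} are Culver's, and Tatum upgraded that splitting to one of $R$-modules. We include a short proof, in the style of Adams and Margolis \cite{AM}. The use of projective dimension to control the universal coefficient spectral sequence is taken from \cite{Tatum}, where it is adapted from work of Klippenstein. The calculus of curves is Cartier's (see \cite{Hazewinkel}). Lemma \ref{lem:linear} is proved by the classical method of leading terms of minors, and its degree estimate is similar in spirit to the vanishing lines of \cite{AL,Lee}.

\section{Background}\label{sec:background}

\subsection{Conventions}\label{sec:conventions}
All spectra are bounded below and of finite type, and all spectra and smash products are $p$-completed. We write $H=H\F_p$, and $A$ for the Steenrod algebra. Torsion means $p$-power torsion.

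Let $v_i\in BP_*$ be the Araki generators, with $v_0=p$. Until the last step of the proof we use the models
\[
R=\BP2=BP/(v_3,v_4,\dots),\qquad l=\BP1=BP/(v_2,v_3,\dots).
\]
Put $P=R_*=\Z_p[v_1,v_2]$ and $I=(p,v_1,v_2)$. Since $R$ is a quotient of $MU_{(p)}$ by a regular sequence, it has an $A_\infty$ structure for which $BP\to R$ is a map of ring spectra \cite[Section 3]{Angeltveit}. We use the category of $R$-modules and its K\"unneth and universal coefficient spectral sequences \cite[Theorem IV.4.1]{EKMM}.

Let $E(n)\subset A$ be the exterior algebra on the Milnor primitives $Q_0,\dots,Q_n$, and put $E=E(2)$. Then $H^*\BP n=A/\!/E(n)$ \cite[Proposition 1.7]{Wilson}. A \emph{form of $\BP2$} is the completion of any $p$-local spectrum of finite type with cohomology $A/\!/E$. The following two facts serve only to make the result independent of the choices of $l_k$ and of the form.

\begin{theorem}[{\cite{AP,AL}, \cite[Theorems 1.1 and 1.3]{Lee}}]\label{thm:unique}
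At every prime:
\begin{enumerate}
\item $\Ext_A^{s,t}(H^*l,H^*l)=0$ whenever $t-s=-1$.
\item If $R'$ is a form of $\BP2$, every $A$-module isomorphism $H^*R'\cong H^*R$ is induced by an equivalence $R\simeq R'$.
\end{enumerate}
\end{theorem}

\subsection{The homology-level splitting}\label{sec:homology}
For odd $p$, let $\xi_i$ and $\tau_i$ denote the \emph{conjugates} of Milnor's generators of $A_*$. For $p=2$, put $\xi_i=\zeta_i^2$ and $\tau_i=\zeta_{i+1}$, where the $\zeta_i$ are the conjugate generators. Set $\xi_0=1$. Additively,
\[
H_*\BP n=\F_p[\xi_1,\xi_2,\dots]\otimes E(\tau_{n+1},\tau_{n+2},\dots),
\]
and the $Q_i$ act as derivations with
\begin{equation}\label{eq:action}
Q_i\xi_m=0,\qquad Q_i\tau_m=\xi_{m-i}^{p^i}\quad(m\ge i).
\end{equation}
The \emph{length} of a monomial is the number of $\tau$'s in it. Its \emph{weight} is defined additively by giving $\xi_i$ and $\tau_i$ weight $p^i$ for $i\ge1$. Each $Q_i$ lowers length by one, and $E(n)$ preserves weight in $H_*\BP n$.

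Let $B_1(k)\subset H_*l$ be the span of the monomials of weight at most $k$, and let $l_k$ be any spectrum with $H_*l_k\cong B_1(k)$ as an $A_*$-comodule. Given a monomial of weight $w$ in $B_1(k)$, raise all of its subscripts by one and multiply by $\xi_1^{k-w}$. This raises degree by $qk$, preserves length, and is a bijection onto the monomials of weight $pk$ in $H_*R$. By \eqref{eq:action} it commutes with $Q_0,Q_1,Q_2$. We obtain the familiar isomorphism of $E$-modules
\begin{equation}\label{eq:theta}
\bigoplus_{k\ge0}\Sigma^{qk}H_*l_k\cong H_*R .
\end{equation}

There is a map $l_k\to l$ that induces the inclusion of $B_1(k)$. Indeed, the Adams obstructions lie in $\Ext_{E(1)}^{s,s-1}(\F_p,H^*l_k)$. Since $B_1(k)$ is an $E(1)$-summand of $H_*l$, these groups vanish by Theorem \ref{thm:unique}(1). Fix such a map, and write $l/l_k$ for its cofiber.

\subsection{Margolis homology}
The $Q_i$-homology of an $E$-module is $\ker Q_i/\operatorname{im}Q_i$.

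\begin{lemma}\label{lem:margolis}
Let $X$ be one of $R$, $l$, $l_k$, $l/l_k$. The $Q_0$- and $Q_1$-homology of $H_*X$ lie in length $0$, and its $Q_2$-homology lies in lengths $0$ and $1$. Moreover, $L(X)[1/p]$ is a free $P[1/p]$-module with generators in the degrees of the following monomials:
\[
\xi_1^i\xi_2^j\ \ (X=R),\qquad \xi_1^j\ \ (X=l),\qquad \xi_1^j,\ pj\le k\ \ (X=l_k),\qquad \xi_1^j,\ pj>k\ \ (X=l/l_k).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:action}, $(H_*\BP n,Q_i)$ is the Koszul complex of the elements $\xi_{m-i}^{p^i}$, $m>n$. These form a regular sequence, except when $n=1$ and $i=2$, in which case one of them is $1$. So all three homologies lie in length $0$ for $R$ and $l$, and by \eqref{eq:theta} the same is true for $l_k$. Over $E(1)$, the module $H_*(l/l_k)$ is a summand of $H_*l$. Its $Q_2$-homology is controlled by the long exact sequence.

The listed monomials are bases for the $Q_0$-homology. Their degrees are even, so the Bockstein spectral sequence has no further differentials, and they give the degrees of a basis of $\pi_*X[1/p]$. Finally, $L(X)[1/p]=P\otimes_{\Z_p}\pi_*X[1/p]$.
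\end{proof}

\section{Splitting off the torsion}\label{sec:torsion}

\subsection{A lemma on $E$-modules}
Put $\omega=Q_0Q_1Q_2$. For a bounded below $E$-module $M$ of finite type, let
\[
K(M)=\F_p[v_0,v_1,v_2]\otimes M,\qquad d=v_0Q_0+v_1Q_1+v_2Q_2 .
\]
The homology of this complex is $\Ext_E(M^*,\F_p)$, with $v_i$ in filtration $1$ and stem $2p^i-2$. When $M$ is graded by length, we write $M_j$ for its part of length $j\ge0$, and we grade $K(M)$ by the length in $M$.

\begin{lemma}\label{lem:acyclic}
Suppose that $M$ is graded by length, that its $Q_0$- and $Q_1$-homology lie in length $0$, and that its $Q_2$-homology lies in lengths $\le1$. If $\omega M=0$, then $M_j=0$ for $j\ge3$, the homology of $K(M)$ lies in length $0$, and $v_0$ acts injectively on it.
\end{lemma}

\begin{proof}
We first prove a general claim. Let $a<b$, and let $M'$ be a bounded below module whose $Q_a$-homology lies in length $0$ and whose $Q_b$-homology lies in lengths $\le1$. Then the $Q_b$-homology of $Q_aM'$ lies in length $0$.

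To see this, let $x=Q_ay$ be a $Q_b$-cycle of positive length, and argue by induction on its degree. The element $Q_by$ has positive length and is killed by $Q_a$, so it lies in $Q_aM'$. It is a $Q_b$-cycle of lower degree than $x$, so $Q_by=Q_bQ_az$ for some $z$. Now $y-Q_az$ is a $Q_b$-cycle of length at least $2$, hence equal to some $Q_bz'$. Thus $x=-Q_bQ_az'$, proving the claim.

By the claim, the $Q_1$- and $Q_2$-homology of $Q_0M$ lie in length $0$. Applying it again, so does the $Q_2$-homology of $Q_1Q_0M$. But $Q_2$ acts as zero on $Q_1Q_0M$, so this module lies in length $0$. It follows in turn that $Q_0M$ lies in lengths $\le1$ and that $M$ lies in lengths $\le2$.

Write $K=K(M)$. The complex $(K/v_0)[v_1^{-1}]$ is exact in positive lengths. Indeed, let $\sum_iv_1^{s-i}v_2^ix_i$ be a homogeneous cycle of positive length. Its first nonzero coefficient $x_i$ is a $Q_1$-cycle, say $x_i=Q_1y$, and subtracting $d(v_1^{s-i-1}v_2^iy)$ removes that term. The process stops, because the degree of $x_i$ decreases with $i$.

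On the other hand, $Q_2$ is injective on $M_2$ because $M_3=0$. So $K/(v_0,v_1)$ is exact in lengths $\ge2$, and therefore $v_1$ acts injectively on the homology of $K/v_0$ in positive lengths. Hence $K/v_0$ is exact in positive lengths. By the long exact sequence, $v_0$ acts injectively on the homology of $K$ in length $0$, and surjectively in positive lengths. The latter forces the homology in positive lengths to vanish, since $v_0$ raises filtration.
\end{proof}

\subsection{Culver's splitting}
Let $h\colon R_*X\to H_*X$ be the map induced by $R\to H$.

\begin{proposition}\label{prop:torsion}
Let $X$ be one of $R$, $l$, $l_k$, $l/l_k$.
\begin{enumerate}
\item There is a splitting of $R$-modules $R\wedge X\simeq C_X\vee V_X$, where $V_X$ is a wedge of suspensions of $H$ and $\pi_*C_X\cong L(X)$ is concentrated in even degrees.
\item The map $h$ takes the torsion in $R_*X$ isomorphically onto $\omega H_*X$.
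\item The map $h$ induces an isomorphism $L(X)/IL(X)\cong(H_*X/\omega H_*X)_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose elements of $H_*X$, homogeneous for degree and length, whose images under $\omega$ form a basis of $\omega H_*X$. They generate a free, hence injective, $E$-submodule $\Phi$. So $H_*X=M\oplus\Phi$ with $\omega M=0$, and Lemma \ref{lem:acyclic} applies to $M$.

An $E$-basis of $\Phi^*\subset H^*X$ defines a map from $X$ to a wedge $V_X$ of suspensions of $H$, with $\pi_*V_X\cong\omega\Phi$. Extend it to an $R$-module map $\pi\colon R\wedge X\to V_X$, with fiber $C_X$. In cohomology, $\pi$ is the inclusion of the summand $A\otimes_E\Phi^*$ of $H^*(R\wedge X)\cong A\otimes_EH^*X$. Hence $H^*C_X\cong A\otimes_EM^*$, and the Adams $E_2$-page of $C_X$ is the homology of $K(M)$.

By Lemma \ref{lem:acyclic}, this page lies in even stems, has no $v_0$-torsion, and is generated over $\F_p[v_0,v_1,v_2]$ by its filtration zero part $M_0$. So the spectral sequence collapses, $\pi_*C_X$ is even and torsion-free, and $h$ induces an isomorphism $\pi_*C_X/I\pi_*C_X\cong M_0$.

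To split $\pi$, we use the Gorenstein property of $R$ (compare \cite{DGI}). The $R$-module $H$ is finite, and $\Ext_P(\F_p,P)$ is one-dimensional, so $\map_R(H,R)$ is a shift of $H$. Thus the functor $\map_R(H,-)$ is a shift of $H\wedge_R-$. The map $H_*(R\wedge X)\to H_*V_X$ is onto. So is the map
\[
H_*V_X\to\pi_*(H\wedge_RV_X)=\F_p\otimes_{H_*R}H_*V_X,
\]
where the equality follows from the K\"unneth spectral sequence over $H\wedge R$, as $A_*$ is free over $H_*R$. Therefore $H\wedge_R\pi$ is onto on homotopy, and each wedge summand of $V_X$ lifts to $R\wedge X$. This proves (1).

The torsion in $R_*X$ is now a copy of $\pi_*V_X$, on which $h$ is injective. If $y$ is torsion, then $py=0$. So $v_0h(y)=0$ on the Adams $E_2$-page of $R\wedge X$, because no differential can hit filtration $1$. The filtration zero part of that page is $M_0\oplus\omega\Phi$, and $v_0$ is injective on $M_0$, so $h(y)\in\omega\Phi$. Counting dimensions gives (2). Finally, $\Phi_0$ is killed by every $Q_i$, so $\Phi_0\subset\omega\Phi$. Hence $(H_*X/\omega H_*X)_0=M_0$, which gives (3).
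\end{proof}

\subsection{The torsion-free quotients}

\begin{lemma}\label{lem:saturated}
The sequence $0\to L(l_k)\to L(l)\to L(l/l_k)$ is exact, and the map $L(l_k)/IL(l_k)\to L(l)/IL(l)$ is injective.
\end{lemma}

\begin{proof}
All three modules are even, so the sequence is exact after inverting $p$. In particular $L(l_k)\to L(l)$ is injective. By Proposition \ref{prop:torsion}(2), the torsion in $R_*l$ maps onto the torsion in $R_*(l/l_k)$. So an element of $R_*l$ with torsion image comes from $R_*l_k$ after subtracting a torsion element. This proves exactness.

For the last statement, by Proposition \ref{prop:torsion}(3), we must show that if $y\in H_*l$ has length $3$ and $\omega y\in B_1(k)$, then $\omega y\in\omega B_1(k)$. Write $H_*(l/l_k)=M\oplus\Phi$ as above. The image of $y$ lies in $\Phi$, since $M_3=0$. It is killed by $\omega$, so it lies in $\sum_iQ_i\Phi$. Thus $y\in B_1(k)+\sum_iQ_iH_*l$, as required.
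\end{proof}

Recall that $R_*BP=P[t_1,t_2,\dots]$, and that $h$ sends a monomial in the $t_i$ to the same monomial in the $\xi_i$. Put $t_0=1$ and $w_i=\eta_R(v_i)\in R_*BP$. Since the ideal $I$ is invariant, $w_0,w_1,w_2\in I\cdot R_*BP$. See \cite[Chapter 4 and Appendix A2]{Ravenel} for these facts.

\begin{lemma}\label{lem:ring}
For $n=1,2$, the module $S_n=L(\BP n)$ is a quotient ring of $P[t_1,t_2,\dots]$, in which $w_m=0$ for all $m>n$.
\end{lemma}

\begin{proof}
The map $R_*BP\to S_n$ is onto by Proposition \ref{prop:torsion}(3) and Nakayama's lemma. After inverting $p$, it is the tensor product of $P[1/p]$ with the ring map $BP_*\to\BP n_*$. Since $S_n$ is torsion-free, the kernel is an ideal containing $w_m$ for $m>n$.
\end{proof}

\section{Curves in the formal group}\label{sec:curves}

\subsection{The ring $T$}
Let $F$ be the $p$-typical formal group law over $P$, and let $D$ be a torsion-free $P$-algebra. A \emph{curve} over $D$ is a power series $\gamma(x)\in xD[[x]]$ such that $\log_F\gamma(x)$ involves only the powers $x^{p^i}$. Each curve is uniquely of the form $\sum^F_{i\ge0}b_ix^{p^i}$, and we call the $b_i\in D$ its \emph{coordinates}. Curves form an abelian group under $+_F$, which we write additively. Thus $p\gamma$ means $[p]_F(\gamma(x))$. There are additive operators
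\[
(\V\gamma)(x)=\gamma(x^p),\qquad([b]\gamma)(x)=\gamma(bx)\quad(b\in D),
\]
satisfying $[b][b']=[bb']$ and $[b]\V=\V[b^p]$. If $\iota(x)=x$, the curve with coordinates $b_i$ is $\sum_i\V^i[b_i]\iota$.

\begin{definition}
Let $\beta$ be the curve over $P[b_0,b_1,\dots]$ with coordinates $b_i$, and let $r_0,r_1,\dots$ be the coordinates of $p\beta$. Put
\[
T=P[b_0,b_1,\dots]/(r_2,r_3,\dots).
\]
Give $b_i$ degree $2p^i-2$ and weight $p^i$, and give $P$ weight $0$.
\end{definition}

The polynomial $r_m$ is homogeneous of degree $2p^m-2$. Rescaling $x$ shows that it is also homogeneous of weight $p^m$. Hence $T=\bigoplus_{k\ge0}T(k)$, where $T(k)$ is the graded $P$-module of elements of weight $k$. Furthermore, $r_m$ is the sum of $pb_m$ and a polynomial in $b_0,\dots,b_{m-1}$, so
\begin{equation}\label{eq:rational}
T[1/p]=P[1/p][b_0,b_1].
\end{equation}

The next two lemmas will let us construct points of $T$. In the rest of this section we fix an integer $N$ and work with curves modulo $x^{p^N+1}$. Such curves have coordinates $b_0,\dots,b_N$, and $\V^{N+1}=0$.

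\subsection{A linear system}
Let $1\le n<N$, and put $d_j=p^{N-j}$. Let $\Lambda$ be the polynomial ring over $\Z$ on variables $Z_0,\dots,Z_n$ and $Y_{jm}$, for $0\le j\le n$ and $j<m\le N$. In the free $\Lambda$-module with basis $\phi_0,\dots,\phi_N$, set $\phi_m=0$ for $m>N$, and define
\[
\rho_j=\sum_{i=0}^nZ_i^{d_j}\phi_{i+j}\quad(0\le j\le N),\qquad
\chi_j=\phi_j+\sum_{m>j}Y_{jm}\phi_m\quad(0\le j\le n).
\]

\begin{lemma}\label{lem:linear}
There are elements $e_j$ and $c_j$ of the ideal $(Z_0,\dots,Z_n)$ such that
\[
\rho_0+\sum_{j=1}^Ne_j\rho_j=Z_0^{d_0}\chi_0+\sum_{j=1}^nc_j\chi_j .
\]
\end{lemma}

\begin{proof}
Let $U$ be the quotient of the free module by $\rho_1,\dots,\rho_N$ and $\chi_0,\dots,\chi_n$, graded by total degree in the $Z_i$. It suffices to prove that $U$ vanishes in degree $d_0$. For then $\rho_0$ is a combination of these elements, with coefficients that are homogeneous of the positive degrees $d_0-d_j$ and $d_0$. Comparing coefficients of $\phi_0$ identifies the coefficient of $\chi_0$.

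There is a second grading on $U$, in which $\phi_m$, $Y_{jm}$ and $Z_i$ have degrees $p^{-m}$, $p^{-j}-p^{-m}$ and $-p^{-N-i}$. The $Y_{jm}$ have positive degree in this grading, and the part of $U$ of $Z$-degree $d_0$ is finitely generated over $\Z[Y_{jm}]$. By the graded Nakayama lemma, we may therefore set all $Y_{jm}$ equal to $0$.

Now $U$ is presented by the matrix $(Z_{m-j}^{d_j})$, with a row for each relation $j=1,\dots,N$ and a column for each generator $m=n+1,\dots,N$. Here $Z_i=0$ unless $0\le i\le n$. By Cramer's rule, the maximal minors annihilate $U$. We will show that every monomial of degree $d_0$ lies in the ideal they generate.

Order monomials lexicographically, with $Z_n>\dots>Z_0$. In each maximal minor, the diagonal term is strictly smaller than all other nonzero terms. Indeed, suppose that a nonzero term matches rows $j<j'$ with columns $m>m'$. Exchanging the two columns replaces the subscripts $m-j$ and $m'-j'$ by two subscripts strictly between them. This gives a smaller nonzero term, and repeated exchanges lead to the diagonal one. By descending induction on monomials of degree $d_0$, it is therefore enough to show that each such monomial $\prod_iZ_i^{\alpha_i}$ is divisible by a diagonal term.

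Examine the rows $j=1,\dots,N$ in order, with an index $i$ that starts at $n$. If what remains of the monomial is divisible by $Z_i^{d_j}$, keep row $j$ and divide by $Z_i^{d_j}$. Otherwise discard row $j$ and decrease $i$ by one. Suppose that $n+1$ rows were discarded. Then each $\alpha_i$ would be less than the sum of the $d_j$ over the rows examined with index $i$. This is impossible, since
\[
d_1+\dots+d_N=\frac{p^N-1}{p-1}<d_0 .
\]
So at least $N-n$ rows are kept. Call the first $N-n$ of them $j_1<\dots<j_{N-n}$. Row $j_r$ was examined with index $n-(j_r-r)$, so the factor removed there is its entry in column $n+r$. The diagonal term of the minor on these rows thus divides the monomial.
\end{proof}

\subsection{Teichm\"uller expansions}
Let $J$ be an ideal of $D$. We call an operator on curves \emph{$J$-small} if it is an integer linear combination of operators $[\mu]$ with $\mu\in J$.

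\begin{lemma}\label{lem:witt}
Let $\kappa$ be a $J$-small operator. There is a $D$-algebra $D'$, free as a $D$-module, and an ideal $J'\supset JD'$ with $D/J\cong D'/J'$, such that
\[
\kappa=[a]+p\kappa'
\]
for some $a\in J'$ and some $J'$-small operator $\kappa'$. This identity holds on curves over every torsion-free $D'$-algebra.
\end{lemma}

\begin{proof}
Write $\kappa=\sum_\alpha n_\alpha[\mu_\alpha]$. This operator multiplies the coefficient of $x^{p^i}$ in $\log_F\gamma$ by $\sum_\alpha n_\alpha\mu_\alpha^{p^i}$. That is the $i$th ghost component of the Witt vector $\sum_\alpha n_\alpha[\mu_\alpha]\in W_{N+1}(D)$, where $[\mu]$ now denotes the Teichm\"uller lift. So it suffices to prove the identity in Witt vectors. The Witt coordinates $u_0,\dots,u_N$ of this vector lie in $J$.

Let $\sigma_0,\dots,\sigma_N\in\Z_p[a_0,\dots,a_N]$ be the Witt coordinates of $\sum_{i=0}^Np^i[a_i]$. The polynomial $\sigma_j$ is homogeneous of degree $p^j$, and $\sigma_j\equiv a_j^{p^j}$ modulo $p$. By Nakayama's lemma in each degree, $\Z_p[a_0,\dots,a_N]$ is free over the polynomial ring $\Z_p[\sigma_0,\dots,\sigma_N]$. Hence
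\[
D'=D[a_0,\dots,a_N]/(\sigma_0-u_0,\dots,\sigma_N-u_N)
\]
is free over $D$. Take $J'=(J,a_0,\dots,a_N)$, $a=a_0$ and $\kappa'=\sum_{i\ge1}p^{i-1}[a_i]$.
\end{proof}

\subsection{Comparing $T$ with the cooperations}

\begin{proposition}\label{prop:compare}
Let $n\in\{1,2\}$ and $k\ge0$. There is a $P$-linear map $\psi_n\colon T(k)\to S_n$, raising degree by $(n-1)qk$, such that
\[
\psi_n\Big(\prod_ib_i^{\alpha_i}\Big)\equiv\prod_it_{i+n-1}^{\alpha_i}\pmod{IS_n}
\]
for every monomial of weight $k$.
\end{proposition}

\begin{proof}
Write $S=S_n$, and choose $N>n$ with $p^N>k$. The series $f(x)=\sum^F_it_ix^{p^i}$ is a strict isomorphism to $F$ from the $p$-typical law $G=\eta_RF$ \cite[Appendix A2]{Ravenel}. Write its inverse as $\sum^G_is_ix^{p^i}$, with $s_0=1$. We use Araki's formula for the $p$-series of $F$ and of $G$, together with Lemma \ref{lem:ring}. These give three identities of curves over $S$:
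\begin{equation}\label{eq:three}
p\iota=\sum_{i=0}^2\V^i[v_i]\iota,\qquad
pf=\sum_{i=0}^n\V^i[w_i]f,\qquad
\iota=\sum_{i\ge0}\V^i[s_i]f .
\end{equation}
The second is $[p]_F\circ f=f\circ[p]_G$, and the third is $x=f(f^{-1}(x))$.

\emph{Step 1: expressing $pf$ in terms of $\iota$, up to a small correction.}
Let $D$ be the free extension of $S$ obtained by adjoining roots
\[
z_i^{p^{N+i}}=w_i\quad(0\le i\le n),\qquad y_{jm}^{p^m}=s_{m-j}\quad(0\le j\le n,\ j<m\le N).
\]
Let $J=(I,z_0,\dots,z_n)$. Since the $w_i$ lie in $IS$, the ring $D/J$ is obtained from $S/IS$ by adjoining the roots $y_{jm}$. In particular, $S/IS$ is an $S$-module summand of $D/J$.

Let $\Lambda$ act on curves over $D$ by $Z_i\mapsto[z_i]$ and $Y_{jm}\mapsto[y_{jm}]$, and send $\phi_m$ to $\V^mf$. Apply $\V^j$ to the last two identities in \eqref{eq:three}, and use $[b]\V^m=\V^m[b^{p^m}]$. This shows that $\rho_j$ is sent to $p\V^jf$ and $\chi_j$ is sent to $\V^j\iota$. Also, $Z_0^{d_0}$ acts as $[w_0]=[v_0]$. Lemma \ref{lem:linear} therefore gives $J$-small operators $e_j$ and $c_j$ such that the curve $g=f+\sum_{j=1}^Ne_j\V^jf$ satisfies
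\[
pg=[v_0]\iota+\sum_{j=1}^nc_j\V^j\iota .
\]
We can write $c_j\V^j=\V^j\tilde c_j$ with $\tilde c_j$ again $J$-small.

\emph{Step 2: solving the equation that defines $T$.}
If $n=1$, put $g'=g$ and $\kappa_1=\tilde c_1$. If $n=2$, put $g'=g-\iota$ and $\kappa_j=\tilde c_j-[v_j]$. By the first identity in \eqref{eq:three},
\[
pg'=\begin{cases}[v_0]\iota+\V\kappa_1\iota&\text{if }n=1,\\ \V\kappa_1\iota+\V^2\kappa_2\iota&\text{if }n=2.\end{cases}
\]
The $\kappa_j$ are $J$-small. By Lemma \ref{lem:witt}, we may enlarge $D$ and $J$ so that $\kappa_j=[a_j]+p\kappa_j'$ with $\kappa'_j$ small. The ring $D$ remains free over $S$, and $D/J$ does not change. The curve $\gamma=g'-\sum_{j=1}^n\V^j\kappa_j'\iota$ then satisfies
\[
p\gamma=\begin{cases}[v_0]\iota+\V[a_1]\iota&\text{if }n=1,\\ \V[a_1]\iota+\V^2[a_2]\iota&\text{if }n=2.\end{cases}
\]
Let $\gamma_0,\dots,\gamma_N$ be the coordinates of $\gamma$. If $n=2$, then $p\gamma_0=0$, so $\gamma_0=0$ and $\gamma$ is $\V$ applied to the curve with coordinates $\gamma_{i+1}$. In both cases, the substitution $b_i\mapsto\gamma_{i+n-1}$ for $i<N$ sends $r_m$ to $0$ for $2\le m<N$. As $p^N>k$, only these variables and relations occur in weight $k$. We obtain a $P$-linear map $T(k)\to D$.

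Modulo $J$, the law $F$ is additive and small operators are zero. Hence $\gamma(x)\equiv f(x)-(n-1)x$, and so $\gamma_{i+n-1}\equiv t_{i+n-1}$ modulo $J$.

\emph{Step 3: returning to $S$.}
Since $D$ is a free $S$-module, the projection $D\to D/J\to S/IS$ lifts to an $S$-linear map $D\to S$. The composite $T(k)\to D\to S$ is $P$-linear and satisfies the stated congruence. Let $\psi_n$ be its homogeneous component of degree $(n-1)qk$. This is still $P$-linear. It still satisfies the congruence, because $IS$ is a homogeneous ideal and $|t_{i+n-1}|-|b_i|=(n-1)qp^i$.
\end{proof}

\section{Constructing the splitting}\label{sec:splitting}

We now identify both sides of \eqref{eq:goal}. Write $\overline T(k)$ for $T(k)$ modulo torsion.

\begin{proposition}\label{prop:modules}
There are isomorphisms of graded $P$-modules
\[
\overline T(k)\cong L(l_k),\qquad\bigoplus_{k\ge0}\Sigma^{qk}\overline T(k)\cong L(R).
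\]
\end{proposition}

\begin{proof}
By \eqref{eq:rational}, $T(k)[1/p]$ is free over $P[1/p]$ on the elements $b_0^{k-pj}b_1^j$ of degree $qj$, for $0\le pj\le k$. By Lemma \ref{lem:margolis}, $L(l/l_k)$ is zero in these degrees. Since it is torsion-free, the composite of $\psi_1\colon T(k)\to L(l)$ with $L(l)\to L(l/l_k)$ vanishes. By Lemma \ref{lem:saturated}, $\psi_1$ takes values in $L(l_k)$.

By Proposition \ref{prop:torsion}(3), $L(l_k)/IL(l_k)$ is spanned by the classes of the monomials in the $\xi_i$ of weight at most $k$. This space injects into $L(l)/IL(l)$ by Lemma \ref{lem:saturated}. There, each of these classes is the image under $\psi_1$ of a monomial in the $b_i$, with the exponent of $b_0$ chosen to make the weight $k$. So $\psi_1\colon T(k)\to L(l_k)$ is onto by Nakayama's lemma. By Lemma \ref{lem:margolis}, its source and target have the same finite rank over $\Z_p$ in each degree. Its kernel is therefore exactly the torsion.

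Likewise, the sum of the maps $\psi_2\colon\Sigma^{qk}T(k)\to L(R)$ hits every monomial in the $t_i$ modulo $I$, so it is onto. After inverting $p$, its source is free on the elements $b_0^ib_1^j$, which after suspension have degree $q(i+pj)+qj=|\xi_1^i\xi_2^j|$. So the ranks again agree by Lemma \ref{lem:margolis}, and the kernel is the torsion.
\end{proof}

It remains to realize this isomorphism by a map of spectra.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $p$ be any prime. After $p$-completion there is an equivalence
\[
\BP2\wedge\BP2\simeq\bigvee_{k\ge0}\Sigma^{qk}\,\BP2\wedge l_k .
\]
This holds for every form of $\BP2$ and every choice of spectra $l_k$ with $H_*l_k\cong B_1(k)$. If the form is an $A_\infty$ ring spectrum, the equivalence can be chosen to be one of left $\BP2$-modules.
\end{theorem}

\begin{proof}
We first treat the model $R$. Use the splittings of Proposition \ref{prop:torsion}. By part (2) of that proposition and the $E$-module isomorphism \eqref{eq:theta}, the $R$-modules $V_R$ and $\bigvee_k\Sigma^{qk}V_{l_k}$ have the same number of copies of $H$ in each degree. So they are equivalent.

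Put $C'=\bigvee_k\Sigma^{qk}C_{l_k}$. Proposition \ref{prop:modules} gives an isomorphism of $P$-modules $\pi_*C'\cong\pi_*C_R$. These modules are torsion-free. So a minimal free resolution over $P$ reduces modulo $p$ to a minimal free resolution over $\F_p[v_1,v_2]$, and hence has length at most $2$. The universal coefficient spectral sequence
\[
\Ext_P^{s,t}(\pi_*C',\pi_*C_R)\Longrightarrow\pi_*\map_R(C',C_R)
\]
is thus concentrated in $s\le2$ and even $t$. The only possible differential is $d_2$, and it vanishes because it changes the parity of $t$. Our isomorphism is therefore induced by an $R$-module equivalence $C'\simeq C_R$. With $W=\bigvee_k\Sigma^{qk}l_k$, we have constructed an equivalence of $R$-modules
\[
R\wedge W\simeq R\wedge R .
\]

Now let $R'$ be any form of $\BP2$. Theorem \ref{thm:unique}(2) gives an equivalence $\alpha\colon R\simeq R'$, and hence $R'\wedge W\simeq R'\wedge R'$. If $R'$ is an $A_\infty$ ring spectrum, choose $\alpha$ to be compatible with the ring maps to $H$. Then $H_*\alpha$ is a ring isomorphism, since both homology rings embed in $A_*$. Let $u\colon W\to R\wedge R$ be the restriction of the equivalence above. The $R'$-linear extension $R'\wedge W\to R'\wedge R'$ of $(\alpha\wedge\alpha)u$ induces the same map on homology as the $R$-linear extension of $u$, once we identify $H_*R'$ with $H_*R$. It is therefore an equivalence of $R'$-modules.
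\end{proof}

\end{document}
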